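\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Epidemic Thresholds for the Contact Process\\ on an Adaptive Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process with infection rate $\la$ on an Erd\H{o}s--R\'enyi graph of mean degree $\beta$, in which vertices with an infected neighbour resample their edges at rate $\kappa$. Fernley, M\"orters and Ortgiese gave sufficient conditions for each phase of this model. We prove a necessary and sufficient condition for an epidemic, enlarge both explicit regions, and show that epidemics are possible for some $\la$ exactly when $\beta e^\beta>1$. We then settle two of their predictions. The critical line for $\kappa\to\infty$ exists, and we identify its slope. The region $\la\beta<1$, however, is not always subcritical: as $\beta\to\infty$ and $\kappa\to0$ the transition occurs at $\la\beta=1+\kappa-\frac16\beta^{-2}+o(\kappa+\beta^{-2})$. The proof also gives the first correction to the critical value of the classical contact process on a Poisson Galton--Watson tree.
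\end{abstract}

\section{Introduction}

In the contact process each infected vertex of a graph recovers at rate $1$ and infects each neighbour at rate $\la$. Recovery gives no immunity, so a small dense part of the graph can hold the infection for a long time. This makes the process hard to bound from above when degrees are unbounded.\smallskip

For static graphs, Pemantle \cite{Pem} located the survival threshold on regular trees to first order in the degree. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} proved that it is positive on Galton--Watson trees whose offspring law has an exponential tail. Nam, Nguyen and Sly \cite{NNS} showed that it is $(1+o(1))/\beta$ for concentrated offspring laws of large mean $\beta$, including the Poisson law. Graphs whose vertices update independently of the infection were studied by Jacob and M\"orters \cite{JM}.\smallskip

When the graph reacts to the infection, monotonicity and duality are lost. Exact thresholds are known for rewiring models without reinfection \cite{BB,DY}. For the contact process with avoidance on lattices there are bounds on a lower and an upper critical value \cite{CSW,HW}.\smallskip

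Our subject is the model of Fernley, M\"orters and Ortgiese \cite{FMO}. Their main theorem, which to our knowledge has not been improved, gives subcriticality if
\begin{equation}\label{eq:oldsub}
\la\beta<0.21\quad\text{or}\quad \la\beta<\tfrac12(\la+\kappa),
\end{equation}
and supercriticality if
\begin{equation}\label{eq:oldsup}
\Big(\frac{\la\beta}{1+\la+2\kappa}\Big)^2>1-\frac{\kappa(\la+\kappa)(1-e^{-\la\beta/(\la+\kappa)})}{(1+\kappa)(1+\la+2\kappa)}.
\end{equation}
From simulations they predict that the whole region $\la\beta<1$ is subcritical. They also conjecture that the phase boundary is asymptotically a line as $\kappa\to\infty$, and measure $\la\beta/\kappa\approx0.7005\pm0.0001$ on it when $1\ll\beta\ll\kappa$.\smallskip

We determine the transition asymptotically whenever $\beta$ or $\kappa$ is large. This proves the second prediction and disproves the first, which for large $\beta$ fails when $\kappa$ drops below approximately $1/(6\beta^2)$. The main tool for seeing so small an effect is an occupation time bound for the contact process on an arbitrary tree. On the Poisson tree it is useful as soon as $\la^2\beta$ is small, whereas the bound in \cite{FMO} requires $\la\beta<1/e$.

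\section{Main results}

We take $\la,\beta,\kappa>0$ unless stated otherwise.

\begin{definition}[Adaptive contact process \cite{FMO}]
Initially each pair in $\{1,\dots,N\}$ is an edge independently with probability $\beta/N$, and only vertex $1$ is infected. Infected vertices recover at rate $1$ and infect each current neighbour at rate $\la$. Any vertex with an infected neighbour \emph{updates} at rate $\kappa$, which resamples all pairs containing it.

Let $I^{(N)}$ be the set of vertices ever infected. The process is \emph{subcritical} if $|I^{(N)}|/N\to0$ in probability, and \emph{supercritical} if $\liminf_N\p(|I^{(N)}|>\eps N)>0$ for some $\eps>0$.
\end{definition}

\begin{definition}[Local process]
Run the contact process from the root $o$ of a $\Pois(\beta)$ Galton--Watson tree, and delete each vertex at rate $\kappa$ while it has an infected neighbour. The deletion of an infected vertex is an \emph{escape}. Let $M\le\infty$ be the number of escapes, let $m=\E M$, and let $\zeta$ be the survival probability of a Galton--Watson process with offspring number $M$.
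\end{definition}

Starting a new local process at each escape gives the \emph{contact process on an evolving forest} (CPEF) of \cite{FMO}. There, extinction of the CPEF is transferred to the network, but survival is transferred only for an embedded SIR process. Our first result closes this gap.

\begin{theorem}\label{thm:exact}
For all $\la,\beta,\kappa>0$,
\[
\lim_{\eps\downarrow0}\liminf_{N\to\infty}\p(|I^{(N)}|>\eps N)=\lim_{B\to\infty}\limsup_{N\to\infty}\p(|I^{(N)}|>B)=\zeta .
\]
Hence the process is supercritical if $m>1$. If $m\le1$ it is subcritical and $|I^{(N)}|$ is tight.
\end{theorem}

Let $\omega=0.567\ldots$ be the solution of $\omega e^\omega=1$.

\begin{theorem}\label{thm:explicit}
\begin{enumerate}[(a)]
\item The process is subcritical under each of the conditions
\begin{align}
\la\beta&\le\max\{0.35,\,1-\beta^{-1/2}\},\label{eq:sub1}\\
\la\beta&\le\omega(\la+\kappa),\label{eq:sub2}\\
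\la\beta&\le\frac{\kappa(1+\la+\kappa)(1+\la+2\kappa)}{(\la+\kappa)(1+\kappa)^2}.\label{eq:sub3}
\end{align}
The last one holds whenever $\la\beta\le1$ and $\kappa\ge0.42$.
\item The process is supercritical if
\begin{equation}\label{eq:sup}
\frac{\la\beta}{1+\la+\kappa}\Big(1+\frac{\kappa(\la+\kappa)}{2(1+\kappa)(2+\la+3\kappa)}\Big)>1 .
\end{equation}
\item Fix $\kappa>0$. If $\beta\le\omega$ the process is subcritical for all $\la$. If $\beta>\omega$ it is supercritical for all large $\la$. In particular, the constant in \eqref{eq:sub2} is optimal.
\end{enumerate}
\end{theorem}

These regions contain \eqref{eq:oldsub} and \eqref{eq:oldsup}; see Remark~\ref{rem:compare} for the latter. Since monotonicity in $\la$ is not known, we follow \cite{CSW} in using two critical values,
\[
\la_-(\beta,\kappa)=\inf\{\la:m>1\}\ \le\ \la_+(\beta,\kappa)=\sup\{\la:m\le1\}.
\]
Their asymptotics are described by a queue, which represents the infected neighbours of one infected vertex.

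\begin{definition}[Neighbourhood queue]\label{def:queue}
Let $\alpha\ge0$, $\beta\in(0,\infty]$ and $\gamma\in(0,1]$. An infinite-server queue with service rate $1$ starts with $i\in\{0,1\}$ customers and has Poisson arrivals of intensity $\alpha e^{-(\gamma+\alpha/\beta)t}$. It is stopped by \emph{recovery} at rate $1-\gamma$ and, while nonempty, by \emph{escape} at rate $\gamma$. Let $b_i$ be the mean number of arrivals before it is stopped and $u_i$ the probability of escape, and put
\[
R(\alpha)=b_1+\frac{u_1b_0}{1-u_0}.
\]
\end{definition}

\begin{theorem}\label{thm:line}
Let $\beta_0\in(\omega,\infty]$ and $\kappa_0\in(0,\infty]$, with at least one of them infinite. For the queue with parameters $\beta_0$ and $\gamma=1-1/(1+\kappa_0)$, the equation $R(\alpha)=1$ has a unique solution $\alpha_c\in(0,\infty)$, and
\[
\frac{\beta\,\la_\pm(\beta,\kappa)}{1+\kappa}\longrightarrow\alpha_c\qquad\text{as }(\beta,\kappa)\to(\beta_0,\kappa_0).
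\]
\end{theorem}

Thus the conjectured critical line exists for every $\beta$ at which there is a phase transition.

\begin{remark}[The slope]
For $\beta_0=\kappa_0=\infty$, condition on the number $j$ of future arrivals. Then $1-u_i$ and $b_i$ are the averages over $j\sim\Pois(\alpha)$ of the numbers defined by $p_{0,0}=1$, $b_{0,0}=0$ and
\begin{align*}
(j+i+\1_{i>0})\,p_{j,i}&=j\,p_{j-1,i+1}+i\,p_{j,i-1},\\
(j+i+\1_{i>0})\,b_{j,i}&=j\,(1+b_{j-1,i+1})+i\,b_{j,i-1}.
\end{align*}
Numerically, the terms with $j\le7$ give $\alpha_c\approx0.7004$, in agreement with the simulations of \cite{FMO}.
\end{remark}

It remains to treat $\kappa\to0$. Write $\la_1(\beta)$ for the survival threshold of the classical contact process on the $\Pois(\beta)$ Galton--Watson tree.

\begin{theorem}\label{thm:slow}
As $\beta\to\infty$ and $\kappa\downarrow0$, at any relative speed,
\[
\beta\,\la_\pm(\beta,\kappa)=1+\kappa-\frac1{6\beta^2}+o\Big(\kappa+\frac1{\beta^2}\Big).
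\]
Moreover, $\la_1(\beta)=\beta^{-1}-\frac16\beta^{-3}+o(\beta^{-3})$.
\end{theorem}

Fix $\delta>0$ and let $\beta$ be large. If $\kappa\le(\frac16-\delta)\beta^{-2}$, there are supercritical parameters with $\la\beta<1$. If $\kappa\ge(\frac16+\delta)\beta^{-2}$, the whole range $\la\beta\le1$ is subcritical; here \eqref{eq:sub3} covers the $\kappa$ that are not small. The statement on $\la_1$ sharpens the Poisson case of \cite{NNS}. The non-adaptive simulations in \cite{FMO} had hinted at a static threshold below $1/\beta$.

\begin{remark}[What remains open]
We do not prove that $\la_-=\la_+$ for fixed $\beta$ and $\kappa$. Nor do we find the largest $c$ such that $\la\beta<c$ is always subcritical; we show that it lies in $[0.35,1)$.
\end{remark}

\section{Overview}

In Section~\ref{sec:tree} we explore the local process along with the infection and prove the occupation time bound. Sections~\ref{sec:explicit}--\ref{sec:slow} compare $m$ with $1$. The explicit conditions of Section~\ref{sec:explicit} come mostly from supermartingales attached to single vertices.\smallskip

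Section~\ref{sec:line} rests on the fact that each neighbour of an infected vertex is deleted at rate exactly $\kappa$, whatever happens elsewhere. When reinfections are rare, this reduces the computation of $m$ to the queue. In Section~\ref{sec:slow} reinfections matter. There we derive an exact balance equation and evaluate it by a moment bound that is uniform up to the threshold.\smallskip

Theorem~\ref{thm:exact} is proved in Section~\ref{sec:network}, using only Section~\ref{sec:explore}. In place of monotonicity, we discard every local infection that is disturbed from outside and show that the loss is small.

\section{The contact process on a tree}\label{sec:tree}

We write $|v|$ for the depth of $v$ and $T_v$ for the subtree formed by $v$ and its descendants. Throughout,
\[
a=\la\beta,\qquad\rho=\la+\kappa,\qquad\gamma=\frac{\kappa}{1+\kappa},\qquad\mu=\frac a{1+\rho},\qquad\eta=\frac{\la}{(1+\kappa)\rho}.
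\]

\subsection{Exploring the local process}\label{sec:explore}

We use the graphical construction \cite{Lig}, with additional update marks of rate $\kappa$ at each vertex. It shows that the local process is dominated by the contact process. Let $\xi_t$ be the infected set, $I_t=\bigcup_{s\le t}\xi_s$ and $I=I_\infty$. The infection of a healthy vertex is a \emph{transmission}. It is a \emph{birth} if the vertex has not been infected before, and a \emph{reinfection} otherwise. A \emph{period} of $v$ is a maximal time interval in which $v$ is infected. Put $n=\E|I|$ and let $J$ be the mean number of transmissions. On average there are $n-1$ births and $1+J$ periods.

Let $L_v(t)$ be the time $v$ has spent infected up to time $t$, and $\phi_v=e^{-\rho L_v(t)}$. A never infected child of $v$ is infected at rate $\la$ and deleted at rate $\kappa$ while $v$ is infected, and is inert otherwise. So, by Poisson thinning, if we observe only the vertices of $I_t$, then an infected vertex $v$ gives birth at rate $a\phi_v$. We use this filtration unless we condition on the tree. Since birth rates are bounded, neither the local process nor the CPEF explodes.

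We also use the tree truncated at a depth $h\ge1$, keeping the same notation and setting $\phi_v=0$ if $|v|=h$. The original process is the case $h=\infty$. For finite $h$ we have $n<\infty$. The two processes agree until depth $h$ is infected, so by Fatou's lemma an upper bound on $m$ or $n$ for all finite $h$ extends to $h=\infty$.

\begin{lemma}\label{lem:period}
For a period of $v$, let $D$ be the number of births from $v$, let $U$ indicate that it ends in an escape, and let $\phi,\phi'$ be the initial and final values of $\phi_v$. Put $\bar\mu=a(1+\kappa)/(1+\kappa+\rho)$. Given the past at the start of the period,
\[
\E[D+\mu U\phi']=\mu\phi,\qquad \E[D^2]\le\mu+2\mu^2,\qquad\E[D+\bar\mu U]\le\bar\mu .
\]
\end{lemma}

\begin{proof}
To the current number of births add $\mu\phi_v$, replacing this term by $0$ at a recovery and freezing it at an escape. The sum has drift $(a-\mu\rho-\mu)\phi_v=0$, which gives the first claim. In the same way, after each birth the mean number of further births in the period is at most $\mu$. Hence $\E\binom D2\le\mu^2$.

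For the last claim add instead $V=a(\kappa+\phi_v)/(1+\kappa+\rho)\le\bar\mu$, replaced by $0$ at a recovery and by $\bar\mu$ at an escape. The drift is at most
\[
a\phi_v-\frac{a\rho\phi_v}{1+\kappa+\rho}-V+\kappa(\bar\mu-V)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edge}
We have $J\le(n-1)/(1-\eta)$ and $n-1\le2m/\gamma$. Almost surely on $\{M<\infty\}$ the local process has finitely many transitions.
\end{lemma}

\begin{proof}
After a transmission both ends of the edge are infected, and one of them recovers before either is deleted with probability $1/(1+\kappa)$. From then on, whenever the edge can transmit, which it does at rate $\la$, its healthy end is deleted at rate $\kappa$. So it transmits again with probability at most $\eta$. This gives the first bound.

After a birth, consider the first recovery or update mark at the newborn or its parent. With probability $\gamma/2$ it is an escape of the newborn, which gives the second bound. By L\'evy's zero--one law it also shows that infinitely many births force infinitely many escapes. Finally, if $I$ is finite then so is the number of transitions, as $\eta<1$.
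\end{proof}

\subsection{Occupation times without updating}

Let $T$ be a finite tree with root $o$. For the contact process on $T$ started from $u$, let $g(u,v)$ be the mean total time for which $v$ is infected. By self-duality $g$ is symmetric. Define
\[
q(T)=\sum_vg(o,v)^2,\qquad W_\theta(T)=\sum_{A\ni o}\theta^{|A|-1}=\prod_{|c|=1}\big(1+\theta W_\theta(T_c)\big),
\]
where $A$ runs over connected vertex sets. For the $\Pois(\beta)$ tree truncated at any finite depth, induction gives
\begin{equation}\label{eq:W}
\E W_\theta\le w\qquad\text{whenever }e^{\beta\theta w}\le w .
\end{equation}
Let $\partial v$ be the set of vertices that are not on the path from $o$ to $v$ but whose parent is.

We use the subtree contact process of \cite{FMO}, which builds on \cite{BNNS}, on one part of the tree only. For each remaining branch we record only when it returns the infection. Treating typical and atypical branches differently is an idea from \cite{NNS}. A Poisson description of returns also appears in recent work of Fernley \cite{Fer} on periodic trees.

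\begin{lemma}\label{lem:skeleton}
Let $K\subseteq T$ be connected and contain $o$ and $v$. For $c\notin K$ with parent in $K$ put $y_c=\exp(\la^2q(T_c))$. For $c\in K$ put $y_c=1+\la\prod_{c'}y_{c'}$, with the product over the children of $c$. Then
\[
g(o,v)\le\la^{|v|}\prod_{c\in\partial v}y_c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Independent copies.} Modify the process as follows. Each arrow from an infected $u\in K$ to a child $c\notin K$ starts an independent contact process from the root of a new copy of $T_c$. The copy receives no further input, and sends infection to $u$ at rate $\la$ while its root is infected. On $K$ this process dominates the original one. Indeed, match each infected vertex outside $K$ to an infected copy of itself, and let it use the recovery marks and outgoing arrows of that copy. A newly infected vertex outside $K$ is matched to the copy hit by the same arrow.

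Let $S$ be the time from the start of a copy to the last infection it sends to $u$, with $S=0$ if there is none. With $g$ and $\xi$ referring to $T_c$, the Markov property gives
\[
\E S\le\int_0^\infty\sum_w\p(w\in\xi_t)\,\la g(w,c)\,dt=\la q(T_c).
\]

\emph{Step 2. Blocking recoveries.} Vertices of $K$ are now \emph{on} or \emph{off}, and initially only $o$ is on. While $u$ is on, an arrow to a child in $K$ switches that child on, and an arrow to a child outside $K$ starts a \emph{job} of length $S$. A child is \emph{idle} if it is off, respectively has no running job. The vertex $u$ is switched off at the first recovery mark at which all its children are idle. Infection can reach $u$ from below only while $u$ is on. Hence every infected vertex of $K$ is on.

\emph{Step 3. Renewal.} Suppose $u$ is kept on forever. Its children then evolve independently. For $c\in K$ we see an alternating renewal process, and for $c\notin K$ an $M/G/\infty$ queue. Write $z_c$ for the mean length of an on-period of $c$. The probability that $c$ is idle converges to
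\[
\pi_c=(1+\la z_c)^{-1}\quad(c\in K),\qquad\pi_c=e^{-\la\E S}\ge1/y_c\quad(c\notin K).
\]
Cut time at the recovery marks of $u$ at which all children are idle. The pieces are independent copies of an on-period of $u$, and each contains mean time $1$ with all children idle. The renewal--reward theorem gives $z_u=\prod_c\pi_c^{-1}$. By induction from the leaves, all $z_c$ are finite and $\pi_c^{-1}\le y_c$.

Let $t_u$ be the mean time for which $v$ is on during an on-period of $u$, so that $t_v=z_v$. If $c$ is the child of $u$ towards $v$, computing the long-run fraction of time that $v$ is on in two ways gives $t_u/z_u=\la\pi_ct_c$. Thus $t_u=\la t_c\prod_{c'\ne c}\pi_{c'}^{-1}$. Iterate along the path and use $g(o,v)\le t_o$.
\end{proof}

\begin{proposition}\label{prop:green}
For every finite rooted tree and every vertex $v$,
\begin{align}
g(o,v)&\le\la^{|v|}\prod_{c\in\partial v}\big(1+\la W_\la(T_c)\big),\label{eq:g1}\\
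g(o,v)^2&\le\la^{2|v|}\prod_{c\in\partial v}\big(1+4\la^2W_{5\la^2}(T_c)\big)\le\sum_{A\ni o,v}(5\la^2)^{|A|-1}.\label{eq:g2}
\end{align}
\end{proposition}

\begin{proof}
The choice $K=T$ gives \eqref{eq:g1}. The second inequality of \eqref{eq:g2} follows by factorising the sum over the branches $T_c$, $c\in\partial v$.

Put $w_c=\la^2W_{5\la^2}(T_c)$ and let $\bar q(T)$ be the sum over $v$ of the middle expression in \eqref{eq:g2}. By induction, with $c,c'$ running over the children of $o$,
\[
\bar q(T)=\prod_c(1+4w_c)+\sum_c\la^2\bar q(T_c)\prod_{c'\ne c}(1+4w_{c'})\le\prod_c(1+5w_c)=W_{5\la^2}(T).
\]
We prove the first inequality of \eqref{eq:g2} by induction on $|T|$, so we may assume $\la^2q(T_c)\le w_c$ for all $c\ne o$. Start with $K$ equal to the path from $o$ to $v$, and keep adding children $c$ of vertices of $K$ for which $w_c>1/2$. It suffices to show $y_c^2\le1+4w_c$ off the path. If $c\notin K$, then $w_c\le1/2$ and $y_c^2\le e^{2w_c}\le1+4w_c$. If $c\in K$ and the bound holds for its children, then $(y_c-1)^2\le\la^2\prod_{c'}(1+4w_{c'})\le w_c$. As $w_c>1/2$, this gives $y_c^2\le1+2\sqrt{w_c}+w_c\le1+4w_c$.
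\end{proof}

\begin{remark}
By \eqref{eq:W}, \eqref{eq:g2} and monotone convergence, $g(o,o)<\infty$ on the infinite Poisson tree if $5e\la^2\beta\le1$, so there is no local survival. Since $\la_1(\beta)\le1/(\beta-1)$ by \cite{NNS}, the contact process on this tree has a weak survival phase for all $\beta\ge16$.
\end{remark}

\section{Explicit conditions}\label{sec:explicit}

\subsection{Supercriticality}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(b)]
Suppose $m\le1$, so that $n<\infty$. By Lemma~\ref{lem:period}, the first period of any vertex satisfies
\[
\E[D+\mu U]=\mu+\mu\E[U(1-\phi')].
\]
For a non-root vertex, the first recovery or update mark at the vertex or its parent comes after an exponential time of rate $2+2\kappa$. Independently of this time, it is an escape of the vertex with probability $\gamma/2$. Hence $\E[U(1-\phi')]\ge\frac\gamma2\cdot\frac{\rho}{2+2\kappa+\rho}$, and $\E[D+\mu U]>1$ by \eqref{eq:sup}. Summing over first periods gives $n-1+\mu m>\mu+n-1$, a contradiction.
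\end{proof}

\begin{remark}\label{rem:compare}
Put $x=a/(1+\la+2\kappa)$ and $x_0=1/(1+\gamma/2)\in[\frac23,1]$. The left side of \eqref{eq:sup} is at least $x/x_0$. Since $r(1-e^{-x/r})$ increases in $r$, condition \eqref{eq:oldsup} implies $x^2+\gamma(1-e^{-x})>1$. But $1-x_0^2=\gamma x_0(1+x_0)/2\ge\gamma(1-e^{-x_0})$. So \eqref{eq:oldsup} implies $x>x_0$, and hence \eqref{eq:sup}.
\end{remark}

Let $\psi(d)=d/(d+1)$. For a $\Pois(\nu)$ Galton--Watson tree with $\nu<1$, separating the root from the other vertices gives
\begin{equation}\label{eq:psi}
\E\sum_v\psi(\deg v)=1-\frac{1-e^{-\nu}}\nu+\frac\nu{1-\nu}\Big(1-\frac{\nu-1+e^{-\nu}}{\nu^2}\Big)=\frac{1-e^{-\nu}}{1-\nu}.
\end{equation}
This exceeds $1$ exactly when $\nu>\omega$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}(c)]
The case $\beta\le\omega$ follows from \eqref{eq:sub2}, proved below, and the case $\beta\ge1$ from \eqref{eq:sup}. Let $\omega<\beta<1$, and fix the finite tree and the update marks. With probability tending to $1$ as $\la\to\infty$, all non-isolated vertices are infected at each update mark in any given bounded time interval. In that case $v$ escapes unless its first mark comes after the first marks of all its neighbours. So its escape probability tends to $\psi(\deg v)$. Fatou's lemma and \eqref{eq:psi} give $\liminf_{\la\to\infty}m>1$.
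\end{proof}

\subsection{Subcriticality}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(a)]
\emph{Condition \eqref{eq:sub2}.} As in \cite{FMO}, prune each child whose deletion would precede its first infection, both measured in the infected time of its parent. What remains is a $\Pois(\nu)$ tree $T'$ with $\nu=a/\rho\le\omega$, on which vertices are not deleted before birth. Condition on $T'$ and take degrees in $T'$.

For $v\in I_t$ let $r$ be the number of its unborn children, $k$ the number of its undeleted neighbours in $I_t$, and $d=r+k$. Consider $\psi(d)$, replaced by $1-r/2$ when $v$ escapes and by $0$ when $v$ is deleted while healthy. Births do not change $d$, so only the escape of $v$ can increase this quantity. While that escape is possible, each of the $k\ge1$ neighbours is deleted at rate $\kappa$, so the drift is
\[
\kappa\Big(\frac1{d+1}-\frac r2-\frac k{d(d+1)}\Big)=\kappa r\Big(\frac1{d(d+1)}-\frac12\Big)\le0 .
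\]
Let $U_v$ indicate the escape of $v$ and let $r_v$ be the value of $r$ at that time. We obtain $\E[U_v(1-r_v/2)\mid T']\le\psi(\deg v)\,\p(v\in I\mid T')$. The $r_v$ children are never infected and each has $\psi\ge1/2$, so $\sum_vU_vr_v/2\le\sum_{c\notin I}\psi(\deg c)$. Adding these bounds gives $\E[M\mid T']\le\sum_{v\in T'}\psi(\deg v)$, and $m\le1$ by \eqref{eq:psi}.\smallskip

\emph{Condition \eqref{eq:sub3}.} This condition says that $\bar\mu\le1-\eta$. For finite $h$, Lemmas~\ref{lem:period} and~\ref{lem:edge} give
\[
n-1+\bar\mu m\le\bar\mu(1+J)\le\bar\mu+n-1,
\]
so $m\le1$. Note that the right side of \eqref{eq:sub3} is at least
\begin{equation}\label{eq:twobounds}
\max\Big\{\frac\kappa{\la+\kappa},\ \frac{\kappa(1+\sqrt{1+\kappa})^2}{(1+\kappa)^2}\Big\},
\end{equation}
where the second term comes from minimising over $\rho$. That term is at least $1$ if $2\kappa\sqrt{1+\kappa}\ge1$, which holds for $\kappa\ge0.42$.\smallskip

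\emph{Condition \eqref{eq:sub1}.} Let $h$ be finite. Suppose that $g(o,v)\le\la^{|v|}\prod_{c\in\partial v}(1+x(T_c))$, where $x\ge0$ and $\exp(\beta\E x(T))\le z$ for every truncation depth. The Mecke formula, applied at each vertex of the path, gives $\E\sum_{|v|=j}g(o,v)\le a^jz^{j+1}$. Since $m\le\kappa\E\sum_vg(o,v)$, we find that
\begin{equation}\label{eq:az}
(a+\kappa)z\le1\quad\text{implies}\quad m\le1 .
\end{equation}

Let $a\le0.35$. If $\kappa\ge1/8$, then \eqref{eq:sub3} holds, because the second term of \eqref{eq:twobounds} is at least $4\kappa/(1+\kappa)^2>0.35$ on $[\frac18,1]$. If $\kappa<1/8$, use \eqref{eq:g1}. As $e^{0.35\cdot2.06}<2.06$, by \eqref{eq:W} we may take $z=2.06$, and \eqref{eq:az} applies.

Now let $a\le1-t$ with $t=\beta^{-1/2}<1$, so that $\la\le t^2(1-t)$. If $\kappa\ge t(1-t)^2$, the first term of \eqref{eq:twobounds} is at least $1-t$ and \eqref{eq:sub3} holds. Otherwise use \eqref{eq:g2}, which allows $x=2\la^2W_{5\la^2}$. We have $\beta\la^2\le t^2(1-t)^2$ and
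\[
5t^2(1-t)\le t+t^2/2+t^3/3\le-\log(1-t),
\]
so $\E W_{5\la^2}\le1/(1-t)$ by \eqref{eq:W}. Thus we may take $z=e^{2t^2(1-t)}$. Since $a+\kappa\le1-t^2(2-t)\le1/z$, again \eqref{eq:az} applies.
\end{proof}

\section{The critical line}\label{sec:line}

\subsection{The neighbourhood queue}

For $\beta<\infty$ we extend Definition~\ref{def:queue} to $\alpha=\infty$ by letting $\Pois(\beta)$ customers arrive at time $0$. The mean measure of the arrivals is finite and weakly continuous in $(\alpha,\beta,\gamma)$. Hence $b_i$, $u_i$ and $R$ are jointly continuous away from $\alpha=\beta=\infty$. Note also that
\begin{equation}\label{eq:R}
R-1=\frac{1-b_1}{1-u_0}\Big(u_0+\frac{b_0u_1}{1-b_1}-1\Big)\qquad\text{if }b_1<1 .
\end{equation}

\begin{lemma}\label{lem:queue}
Suppose that $\beta=\infty$, or that $\gamma=1$ and $\beta>\omega$. Then $R$ is strictly increasing in $\alpha$, with $R(0)=0$ and $R(\alpha)>1$ for large $\alpha$.
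\end{lemma}

\begin{proof}
If $\beta=\infty$, increasing $\alpha$ adds customers. If $\gamma=1$ and $\beta<\infty$, take $\Pois(\beta)$ independent pairs $(E,E')$ of independent unit exponentials, and let each give a customer present during $[\beta E/\alpha,E')$ if this interval is nonempty. In both cases the set of busy times grows with $\alpha$, so $u_0$ and $u_1$ are nondecreasing.

For $b_i$ we use another coupling. Fix the service times in order of arrival, and write the arrival times as
\[
t_j=\int_0^{x_j}\frac{dx}{(\alpha(1-x/\beta)-\gamma x)_+},
\]
where $x_1<x_2<\cdots$ are the points of a unit Poisson process. Increasing $\alpha$ shortens every gap between arrivals. Lengthening one gap cannot decrease the busy time before $t_j$. Indeed, seen from the later customers, the interval that the earlier ones still occupy after the start of the gap moves backwards. It gains at least as much busy time at its left end, where no later customer is present, as it can lose at its right end. So the probability
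\[
\E\big[\exp\big(-(1-\gamma)t_j-\gamma\cdot(\text{busy time before }t_j)\big);\,t_j<\infty\big]
\]
of seeing at least $j$ arrivals is nondecreasing in $\alpha$, and strictly increasing for $i=j=1$. Hence $R$ is strictly increasing.

If $\beta=\infty$, then $b_1\to\infty$ as $\alpha\to\infty$. Otherwise, at $\alpha=\infty$ we have $b_i=\beta$ and $u_i=\E\psi(i+\Pois(\beta))$. Then $R>1$ is clear for $\beta\ge1$, and follows from \eqref{eq:R} and \eqref{eq:psi} for $\omega<\beta<1$.
\end{proof}

\subsection{Comparison with the local process}

For $v\in I$ let $D_v$ be its total number of births and $U_v$ the indicator of its escape. From the birth of $v$ onwards, or from time $0$ for the root, we read off a queue from the graphical construction. A child \emph{arrives} at the first arrow from $v$ to it, provided this precedes the child's first update mark. The parent, if any, is present initially. A customer leaves at its next recovery or update mark. We stop at the first recovery mark of $v$, or at the first update mark of $v$ with a customer present.

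Let $D_v^*$ be the number of arrivals and let $U_v^*$ indicate the second kind of stop. After time is rescaled by $1+\kappa$, this is the queue of Definition~\ref{def:queue} with $\alpha=a/(1+\kappa)$, independently of the past. If neither $v$ nor any neighbour is ever reinfected, then $(D_v,U_v)=(D_v^*,U_v^*)$. At depth $h$ we define the queue using fictitious children, and have $D_v\le D_v^*$ and $U_v\le U_v^*$ instead.

\begin{lemma}\label{lem:compare}
Let $\eta\to0$ with $\mu$ bounded. Uniformly over all $h$ for which $n<\infty$,
\[
n-1\le b_0+b_1(n-1)+o(n),\qquad m\le u_0+u_1(n-1)+o(n).
\]
If $h=\infty$ and $n<\infty$, both hold with equality.
\end{lemma}

\begin{proof}
Let $B$ consist of the reinfected vertices and their neighbours in $I$. It suffices to show that $\E\sum_{v\in B}(1+D_v+D_v^*)=o(n)$. By Lemma~\ref{lem:edge} there are on average $O(n)$ periods, of which $o(n)$ belong to reinfected vertices. By Lemma~\ref{lem:period} and Cauchy--Schwarz, any random collection of periods of mean size $o(n)$ contains on average $o(n)$ births. Applied to the periods of reinfected vertices, this gives $\E|B|=o(n)$. Applied next to the periods of vertices in $B$, it gives $\E\sum_BD_v=o(n)$. The second moment of $D_v^*$ is bounded as in Lemma~\ref{lem:period}, so also $\E\sum_BD_v^*=o(n)$.
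\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Lemma~\ref{lem:queue} gives $\alpha_c$. If the convergence fails, there is a sequence of parameters with $(\alpha,\beta,\kappa)\to(\alpha_0,\beta_0,\kappa_0)$ along which either $\alpha_0>\alpha_c$ and $m\le1$, or $\alpha_0<\alpha_c$ and $m>1$. In the first case $\mu\le1$ by \eqref{eq:sup}, and in the second $\mu\le\alpha$. So $\mu=(1/\alpha+1/\beta)^{-1}$ is bounded, and $\alpha_0,\beta_0$ are not both infinite. Moreover $\eta\to0$, since either $\kappa\to\infty$, or $\la\to0$ and $\kappa\to\kappa_0>0$. Below, $b_i$ and $u_i$ denote the limiting values.

In the first case take $h=\infty$. By Lemma~\ref{lem:edge}, $n$ is bounded. Then $(1-b_1)(n-1)\to b_0>0$, so $b_1<1$ and $m\to u_0+b_0u_1/(1-b_1)$. This exceeds $1$ by \eqref{eq:R}, a contradiction.

In the second case $b_1\le R<1$. Lemma~\ref{lem:compare} gives $n-1\le b_0/(1-b_1)+o(1)$ and then $m\le u_0+b_0u_1/(1-b_1)+o(1)$, uniformly in finite $h$. By \eqref{eq:R} this is eventually below $1$, again a contradiction.
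\end{proof}

\section{The slow dynamics}\label{sec:slow}

In this section we allow $\kappa=0$, and $C$ denotes absolute constants. For $v\in I$ let $L_v=L_v(\infty)$, let $P_v$ be its number of periods and $k_v$ its number of neighbours in $I$. Put $X_v=L_v+P_v+k_v$. All these quantities are zero off $I$.

\subsection{Moment estimates}

\begin{lemma}\label{lem:moment}
If $a\le2$ and $\beta$ is large enough, then $\E\sum_vX_v^4\le Cn$ for all $\kappa\ge0$ and $h\le\infty$.
\end{lemma}

\begin{proof}
We take $h$ finite. The argument applies equally to the process stopped at the first infection at depth $h$, and this version gives the case $h=\infty$ by monotone convergence. We use the Burkholder--Rosenthal inequality in the following form: a counting process $Z$ with continuous compensator $\Lambda$ satisfies $\E Z_\infty^4\le C\,\E[\Lambda_\infty^4+\Lambda_\infty]$.\smallskip

\emph{Step 1. A fixed tree.} Write $\E_T$ for expectation given $T$. Let $g(\xi,v)$ be the mean occupation time of $v$ for the contact process started from the set $\xi$. By additivity,
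\[
0\le g(\xi\cup\{w\},v)-g(\xi,v)\le g(w,v).
\]
For the contact process, $g(\xi_t,v)$ has drift $-\1_{v\in\xi_t}$. The local process suppresses some infections and adds some removals, both of which lower the drift. So $L_v$ is at most $g(o,v)$ plus the final value of a martingale started at $0$ with quadratic variation at most $2\sum_wP_wg(w,v)^2$. Use $P_o\ge1$, the Burkholder--Davis--Gundy inequality and Cauchy--Schwarz to get
\[
\E_T\sum_vL_v^4\le C\,\E_T\sum_v\Big(\sum_wP_wg(w,v)^2\Big)^2\le C\,\E_T\sum_wP_w^2\Psi_w,
\]
where $\Psi_w=\sum_{v,u}g(w,v)^2g(v,u)^2\ge1$. The recoveries of $v$ have compensator $L_v(t)$, and $L_v\le\1_{v\in I}+L_v^4$. Hence
\[
\E_T\sum_v(P_v^4+L_v^4)\le C\,\E_T\Big[|I|+\sum_vL_v^4\Big]\le C\Big(\E_T\sum_wP_w^4\Big)^{1/2}\Big(\E_T\sum_{w\in I}\Psi_w^2\Big)^{1/2}.
\]
All moments are finite on a finite tree, so the left side is at most $C\,\E_T\sum_{w\in I}\Psi_w^2$.\smallskip

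\emph{Step 2. Averaging over the tree.} Let $\theta=5\la^2\le1$. Since \eqref{eq:g2} holds for any choice of root, $\Psi_w^2$ is bounded by a sum over four vertices and four connected sets, whose union is a connected set $A\ni w$. If $A$ has $j$ edges, there are at most $(j+1)^4\le16^j$ choices of the vertices. Given these, the quadruples of sets with union $A$ have total weight at most $((1+\theta)^4-1)^j\le(15\theta)^j$. Thus $\Psi_w^2\le\sum_{A\ni w}(240\theta)^{|A|-1}$.

If $A$ meets $I$, then its vertex closest to $o$ lies in $I$. With $|A|\le2^{|A|-1}$ we obtain
\[
\sum_{w\in I}\Psi_w^2\le\sum_{u\in I}W_{480\theta}(T_u).
\]
Whether $u\in I$ does not depend on $T_u$. For large $\beta$ we have $480\theta\beta\le1/e$, so by \eqref{eq:W} the right side has mean at most $en$.

Finally, $k_v\le1+D_v$, and the births from $v$ have compensator at most $2L_v(t)$. So $\E\sum_vk_v^4\le Cn$ as well.
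\end{proof}

\subsection{A balance equation}

We follow the number of edges that meet the infected set, averaged over the unborn children. This weight is in the spirit of those used on regular trees in \cite{Pem}.

\begin{proposition}\label{prop:balance}
Let $\beta\to\infty$ and $\kappa\to0$. Uniformly over $a\in[\frac13,2]$ and all $h$ for which $n<\infty$,
\[
a(m-1)=\Big(a-1-\kappa+\frac{a(2-a)}6\la^2+o(\kappa+\la^2)\Big)J-\frac{a^2\la^2}6-\Delta_h,
\]
where $0\le\Delta_h\le3\,\E\sum_{|v|=h}P_v$ and $\Delta_\infty=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. An exact identity.} Consider only the undeleted vertices of $I_t$. Let $i_v$ and $s_v$ count the infected and healthy neighbours of $v$ among them, and set
\[
F_t=a\sum_{v\in\xi_t}\phi_v+\la\cdot\#\{\text{edges between these vertices that meet }\xi_t\}.
\]
Then $F_0=a$, and $F_t=0$ eventually. By Lemma~\ref{lem:moment} the total variation of $F$ is integrable. Its changes are as follows.
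\begin{itemize}
\item The decay of the $\phi_v$ contributes $-\rho(n-1)$ in mean.
\item A transmission to $v$ adds $a\phi_v+\la s_v$, and a further $\la$ if it is a birth.
\item A recovery of $v$ removes $a\phi_v+\la s_v$. This is the rate at which $v$ transmits, so recoveries contribute $-J$ in mean.
\item The deletion of a healthy $v$ removes $\la i_v$. This is its reinfection rate, so these deletions contribute $-\kappa(J-n+1)$ in mean.
\item The escape of $v$ removes $a\phi_v+\la(i_v+s_v)$.
\end{itemize}
These means sum to $-a$. Rearranging gives
\begin{equation}\label{eq:identity}
\begin{split}
a(m-1)=(a-1-\kappa)J&+\E\sum_{\text{transmissions}}\big(\la s_v-a(1-\phi_v)\big)\\
&+\E\sum_{\text{escapes}}\big(a(1-\phi_v)-\la(i_v+s_v)\big).
\end{split}
\end{equation}

A vertex at depth $h$ contributes $-aP_v+(a-\la)U_v$, which lies in $[-(a+\la)P_v,0]$. For $|v|<h$ write $1-\phi_v=\rho\ell_v$, so that $\ell_v\le L_v$. The escapes of these vertices contribute $O(\kappa\rho\,\E\sum_vX_v^2)=O(\kappa\rho n)$, and their births contribute nothing. Reinfections occur at rate $\la i_v$, so they contribute $\la^2\E\sum_{|v|<h}Y_v+O(\la\kappa n)$, where
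\[
Y_v=\int_0^\infty\1\{v\in I_t\text{ is healthy and undeleted}\}\,i_v\,(s_v-a\ell_v)\,dt .
\]
Here we used $\int i_v\,dt\le\sum_{u\sim v}X_u$ and the following bound. For any random $B\subseteq I$, H\"older's inequality, first over directed edges and then over vertices, gives
\begin{equation}\label{eq:holder}
\E\sum_{v\in B}\sum_{u\sim v}X_vX_u\le\Big(\E\sum_{v\in B}X_v^{5/2}\Big)^{2/3}\Big(\E\sum_uX_u^4\Big)^{1/3}\le C(\E|B|)^{1/4}n^{3/4}.
\end{equation}

\emph{Step 2. Removing reinfections and deletions.} The mean number of reinfections and of deletions of vertices in $I$ is at most $\rho\,\E\sum_uk_uL_u=o(n)$. Let $B$ consist of the vertices affected and their neighbours in $I$. By Cauchy--Schwarz and Lemma~\ref{lem:moment}, $\E|B|=o(n)$.

Define $Y_v^*$ like $Y_v$, from the same marks after the birth of $v$, but ignoring reinfections and deletions of $v$, of its parent and of its children once born. Thus $v$ is infected for a unit exponential time $L$. During this time children are born with intensity $ae^{-\rho t}$. Each child, and the parent if there is one, stays infected for an independent unit exponential time. Given the past, $Y_v^*$ has bounded second moment, and $Y_v=Y_v^*$ off $B$. As $|Y_v|\le2X_v\sum_{u\sim v}X_u$, \eqref{eq:holder} and Cauchy--Schwarz give
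\[
\E\sum_{v\in I,\,|v|<h}|Y_v-Y_v^*|=o(n).
\]

\emph{Step 3. The mean of $Y_v^*$.} Condition on $L$ and consider the time $r$ after the recovery of $v\ne o$. The number $D$ of children born is Poisson with mean $a\ell_v$. Those still infected form a Poisson subset of mean
\[
x=a\int_0^Le^{-\rho t}e^{-(L+r-t)}\,dt ,
\]
and the parent is independently still infected with probability $p=e^{-L-r}$. Since $s_v=1+D-i_v$,
\[
\E[i_v(s_v-a\ell_v)\mid L]=\operatorname{Cov}(i_v,D\mid L)-\E[i_v(i_v-1)\mid L]=x-x^2-2xp .
\]
As $\rho\downarrow0$ we have $x\uparrow a(1-e^{-L})e^{-r}$. Integrate over $r$ and use that $e^{-L}$ is uniform. The mean of $Y_v^*$ tends to
\[
\frac a2-\frac{a^2}6-\frac a6=\frac{a(2-a)}6 .
\]
For the root, $s_o=D-i_o$. The integrand then has mean $-x^2$, and the limit is $-a^2/6$. Writing $e_h$ for the mean number of vertices of $I$ at depth $h$, we conclude that
\[
\E\sum_{|v|<h}Y_v=\frac{a(2-a)}6(n-1-e_h)-\frac{a^2}6+o(n).
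\]
Finally $J=n-1+o(n)$, and $n\le CJ$ because $n-1\ge\mu$. Insert all this in \eqref{eq:identity} and collect the terms from depth $h$ in $\Delta_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Put $a_*=1+\kappa-1/(6\beta^2)$ and $\chi=\kappa+\beta^{-2}$, and fix $\delta>0$. By Theorem~\ref{thm:explicit} we need only consider $a\in[\frac13,2]$. The coefficient of $J$ in Proposition~\ref{prop:balance} equals $(1+o(1))(a-a_*)+o(\chi)$.\smallskip

\emph{Supercriticality.} Let $\kappa>0$ and $a\ge a_*+\delta\chi$, and suppose $m\le1$. Then $n<\infty$, and the proposition with $h=\infty$ gives
\[
0\ge a(m-1)\ge\tfrac12\delta\chi J-\la^2 .
\]
So $J\le8/\delta$. Each period ends in an escape with probability at most $\kappa$, whence $m\le\kappa(1+J)\to0$. This contradicts $a(m-1)\ge-\la^2$.\smallskip

\emph{Subcriticality.} If $a\le a_*-\delta\chi$, then $a(m-1)\le-\frac12\delta\chi J$ for every finite $h$. Hence $m\le1$.\smallskip

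\emph{The static tree.} Let $\kappa=0$, so that $m=0$. For $a=a_*-\delta\chi$ the last inequality bounds $J$ uniformly in $h$, so the infection dies out.

Let $a=a_*+\delta\chi$ and suppose that the infection dies out almost surely. The process truncated at depth $h$ sends arrows to at least $\mu e_h$ distinct vertices of depth $h+1$ on average. From the first such arrow, each of them starts an independent copy of the construction in its own subtree. This embeds a Galton--Watson process in the contact process, so $\mu e_h\le1$. By H\"older's inequality and Lemma~\ref{lem:moment}, $\Delta_h\le Cn^{1/4}$. The proposition now gives $\frac12\delta\chi(n-1)\le Cn^{1/4}$, so $n$ is bounded uniformly in $h$. We may therefore take $h=\infty$, and obtain $-a\ge-\la^2$, which is false.
\end{proof}

\section{From the forest to the network}\label{sec:network}

We explore the network as in \cite{FMO}. A vertex is \emph{revealed} from its infection until it next updates while healthy, and a pair is \emph{exposed} while it contains a revealed vertex. All rates depend only on exposed pairs. Given the exploration, the other pairs are therefore independently edges with probability $\beta/N$.

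Each transition exposes new pairs at no more than one vertex $w$. We call it a \emph{step} if it is the infection of an unrevealed $w$ or the update of an infected $w$; the initial exposure also counts as a step. The only other exposures come from updates of healthy vertices, and concern only their pairs with revealed vertices. Vertex $1$ and the ends of all edges exposed so far are \emph{claimed}. A \emph{collision} is a newly exposed edge from $w$ to a vertex that was already claimed.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Step 1. The initial phase.} Until the first collision the exploration is a CPEF, except that offspring numbers are $\Bin(N-j,\beta/N)$ when $j$ vertices are claimed. So any fixed number of transitions can be coupled with those of the CPEF with probability tending to $1$, as in \cite{FMO}. By Lemma~\ref{lem:edge}, the CPEF has finitely many transitions with probability $1-\zeta$. Hence the second limit in the theorem is at most $\zeta$. As $\p(M=0)>0$, we have $\zeta>0$ exactly when $m>1$. It remains to show that in this case the first limit is at least $\zeta$.\smallskip

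\emph{Step 2. Cells.} Describe a local process by its \emph{cell}: the tree formed by the root and the children of vertices in $I_t$, with each vertex marked as never infected, infected, recovered or deleted. Fix $K$ and discard a cell once it has more than $K$ vertices or no infected vertex. Let every escape from a retained cell create a new cell. This is a Markov branching process with finitely many types. Its offspring number $M_K$ increases to $M$, so its survival probability $\zeta_K$ tends to $\zeta$. Take $K$ with $\E M_K>1$.

For a cell in state $x$ let
\[
f(x)=\E_x[\text{number of escapes before discarding}]-c_0\,\E_x[\text{time until discarding}],
\]
with $f=0$ for discarded cells. Choose $c_0>0$ so small that a new cell has mean value at least $1$. Let $Z_t$ be the number of cells and $H_t$ the sum of their values. Then $H$ has drift at least $c_0Z_t$.

In what follows, $C$ may depend on $K$, $c_0$ and the model parameters, but not on $s$, $\eps$ or $N$. For $s\in(0,1]$ the drift of $e^{-sH_t}$ is at most
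\begin{equation}\label{eq:drift}
(-sc_0+Cs^2)\,Z_t\,e^{-sH_t}.
\end{equation}
Fix $s$ such that the bracket is negative. Then $e^{-sH_t}$ converges and $\int_0^\infty Z_te^{-sH_t}dt<\infty$. Hence $H_t\to\infty$ on survival.\smallskip

\emph{Step 3. Cells in the network.} Follow cells in the network by the same rules, taking as children of $w$ its newly claimed neighbours. In addition, at a collision discard any cell that has either end of the edge as an undeleted vertex. No exposed edge then leaves a retained cell, so its transitions occur at the same rates as in Step~2.

Let $\sigma$ be the first time at which at least $\eps N$ steps have been made or more than $4\beta\eps N$ edges have been exposed in total. Before $\sigma$, and for large $N$, the drift of $e^{-sH_t}$ differs from that in Step~2 in two ways.

First, a transition in a cell causes a collision with probability at most $C\eps$, and the offspring law is within $C\eps$ of $\Pois(\beta)$ in total variation. Counting only the effect on that cell and on a cell it creates, this adds at most $C\eps Z_te^{-sH_t}$.

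Second, any transition can discard other cells. Their number is dominated by a variable $\Xi\sim\Bin(KZ_t,\beta/N)$. Since $Z_t\le N$, we have $\E[e^{\|f\|_\infty\Xi}-1]\le CZ_t/N$. The total transition rate is at most $C\eps N$, so this also adds at most $C\eps Z_te^{-sH_t}$.

By \eqref{eq:drift}, $e^{-sH_{t\wedge\sigma}}$ is therefore a supermartingale if $\eps$ is small. The infection on a finite network dies out, so $H_t=0$ eventually. Hence $\p(\sigma=\infty)\le\E[1\wedge e^{-sH_t}]$ for every $t$. Let $N\to\infty$, using Step~1, and then $t\to\infty$, using Step~2. This gives
\[
\liminf_{N\to\infty}\p(\sigma<\infty)\ge\zeta_K .
\]

\emph{Step 4. Counting infected vertices.} Every update of a healthy vertex destroys an exposed edge. So up to time $\sigma$ there are at most $4\beta\eps N$ such updates, each exposing at most $\eps N$ pairs. For small $\eps$ and large $N$, at most $2\eps N^2$ pairs are thus exposed in total, and with high probability at most $3\beta\eps N$ of them are edges. Up to an event of probability $o(1)$, $\sigma<\infty$ therefore implies that $\eps N$ steps have been made.

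At each step up to $\sigma$ at least $N/2$ vertices are unclaimed. So $w$ gains an unclaimed neighbour with conditional probability at least $1-e^{-\beta/2}$. In that case choose one such neighbour $y$ and start a \emph{trial}. It succeeds when $y$ is infected, and fails if $w$ recovers or either vertex updates first.

Trials running at the same time involve disjoint vertices. Indeed, $y$ was unclaimed, and a step at $w$ ends any earlier trial involving $w$. So trials end one at a time, and each ending is a success with conditional probability at least $\la/(1+\la+2\kappa)$. Different successes infect different vertices. By binomial domination there is $\eps'>0$ such that $\liminf_N\p(|I^{(N)}|>\eps'N)\ge\zeta_K$. Letting $K\to\infty$ completes the proof.
\end{proof}

\end{document}
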